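\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\Cone}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Large time behavior from the comparison principle]
{Large Time Behavior for Mixed Integro-Differential Equations from the Comparison Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barles, Chasseigne, Ciomaga and Imbert that periodic solutions of mixed parabolic integro-differential equations behave like $\lambda t+v(x)$ for large $t$. The proof applies the ordinary comparison principle to two explicit subsolutions. It quotes no regularity theorem and no strong maximum principle, and it needs no growth condition on the Hamiltonian. We also show by an example that the ellipticity hypothesis of the original statement has to be corrected.
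\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main results of Barles, Chasseigne, Ciomaga and Imbert \cite[Theorems 1 and 2]{bcci14}. All references to that paper are to its arXiv version.

\subsection{A model equation}

Write $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}=\R^d$. The equation to keep in mind is
\begin{equation}\label{model}
\partial_tu-\Delta_{x_1}u+(-\Delta_{x_2})^{\beta/2}u+\sum_{i=1,2}b_i(x_i)|D_{x_i}u|+|Du|^m=f(x),
\end{equation}
with $1<\beta<2$, $m\ge1$ and periodic Lipschitz data. Neither diffusion is elliptic in all directions, and the gradient term may be stronger than both.

\subsection{Aim}

The goal is to find a constant $\lambda$ and a periodic Lipschitz function $v$ such that $\lambda t+v$ is a solution, and to show that $u-\lambda t-v$ tends to a constant for every periodic solution $u$.

The proof in \cite{bcci14} rests on the Lipschitz theory of \cite{bcci12} and on the strong maximum and comparison principles of \cite{c12}. Since the Lipschitz bounds depend on the size of the solution, it also needs an oscillation bound. This is obtained by two different blow-up arguments, one for sublinear and one for superlinear Hamiltonians. Convergence then comes from a study of limiting trajectories.

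We replace all of this by two observations.
\begin{enumerate}
\item The sup-convolution of a subsolution with a suitable concave modulus, taken in one group of variables, is a subsolution. This gives a Lipschitz bound that depends neither on the size of the solution nor on the Hamiltonian.
\item A Lipschitz subsolution plus a small Gaussian is a subsolution away from the center of the Gaussian. Hence the maximum of $u-\lambda t-v$ drops by a definite amount as long as the oscillation of this function is not small.
\end{enumerate}
Both are checked directly on test functions. We quote only the basic theory of viscosity solutions, which holds for degenerate equations as well.

\subsection{The general framework}

As in \cite{bcci14}, we study
\begin{equation}\label{main}
\partial_tu+\F[u]+H(Du)=f(x)\ \text{ in }\R^d\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where
\begin{gather*}
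\F[u]=\sum_{i=1,2}F_i\big(x_i,D_iu,D_i^2u,\I_i[u]\big),\\
\I_i[u](x)=\int_{\R^{d_i}}\big(u(x+j_i(x_i,z))-u(x)-D_iu(x)\cdot j_i(x_i,z)1_B(z)\big)\,d\mu_i(z).
\end{gather*}
Here $D_i=D_{x_i}$, $B$ is the unit ball, and $\R^{d_i}$ is regarded as a subspace of $\R^d$. Periodic always means periodic in space with respect to the integer lattice.

Two hypotheses of \cite{bcci14} need care. First, its ellipticity condition (F2) is too weak as printed: Example~\ref{ex:counter} satisfies all the printed hypotheses, yet uniqueness of $v$ and convergence both fail. We use instead the strict ellipticity (E) that (F2) is meant to express. The remaining assertions, existence of $(\lambda,v)$ and uniqueness of $\lambda$, are also proved with the printed (F2).

Second, the cone condition (M5) is printed with one aperture per direction, although the Lipschitz proof in \cite{bcci12} lets the aperture tend to zero. We therefore read it as holding for all apertures. For a single aperture our proof is not self-contained: we obtain the theorems by quoting the estimate of \cite{bcci12}, as \cite{bcci14} does.

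\subsection{Known results}

The vanishing discount method is due to Lions, Papanicolaou and Varadhan \cite{lpv}. The route to convergence through gradient bounds and a strong maximum principle is that of Barles and Souganidis \cite{bs01}. After \cite{bcci14}, this scheme was adapted to nonlocal equations with coercive Hamiltonians in \cite{bklt,blt}; see \cite{cllt} for recent regularity results in that setting.

Concave moduli were introduced by Ishii and Lions \cite{il}. The use of a cone of jumps comes from \cite{bci11,bcci12}, and the idea of treating one group of variables at a time from \cite{bcci12}. Moduli defined by a differential equation appear in Porretta and Priola \cite{pp}. The closest results to our first step are the Lipschitz bounds, uniform in the discount factor, of Ley and Nguyen \cite{ln} for local equations and of Chasseigne, Ley and Nguyen \cite{cln} for equations with a confining drift. These works double the variables and, for nonlocal operators, pass through a H\"older estimate. We use sup-convolution instead, in the spirit of \cite{jls}. The Gaussian in our second step is the barrier of Hopf and Nirenberg \cite{nir}, whose nonlocal term was estimated in a similar way by Ciomaga \cite{c12}.

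\subsection{Organization of the article}

Section~\ref{sec:ass} contains the hypotheses and the quoted facts. Sections~\ref{sec:erg} and~\ref{sec:ltb} contain the whole proof. Sections~\ref{sec:rem} and~\ref{sec:ex} serve only to compare our hypotheses with the printed ones.

\section{Assumptions}\label{sec:ass}

We keep the labels of \cite{bcci14}. The conditions are imposed on $(n,F,j,\mu)=(d_i,F_i,j_i,\mu_i)$ for $i=1,2$.

\begin{itemize}
\item[(M1)] $\int\min(1,|z|^2)\,d\mu(z)<\infty$.
\item[(M3)] $c_0|z|\le|j(x,z)|\le C_0|z|$ for $z\in B$, where $0<c_0\le C_0$.
\item[(M4)] $|j(x,z)-j(y,z)|\le\tilde C_0|x-y|\min(1,|z|)$.
\item[(M5)] There are $\beta=\beta_i\in(1,2)$ and $C_\mu>0$ such that, for all $x$, all unit vectors $e$ and all $\eta,\sigma\in(0,1)$,
\[
\int_{\Cone_{\eta,\sigma}(x,e)}|j(x,z)|^2\,d\mu(z)\ge C_\mu\,\eta^{\frac{n-1}2}\sigma^{2-\beta},
\]
where $\Cone_{\eta,\sigma}(x,e)=\{z:|j(x,z)|\le\sigma,\ |e\cdot j(x,z)|\ge(1-\eta)|j(x,z)|\}$.
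\item[(F0)] $F(x,p,X,l)$ is positively $1$-homogeneous in $(p,X,l)$.
\item[(F1)] $f$ and $F$ are continuous, and $f$, $F$, $j$ are periodic in $x$.
\item[(E)] There is $\Lambda_0>0$ such that, for $X\le Y$ and $l\le l'$,
\[
F(x,p,Y,l')\le F(x,p,X,l)-\Lambda_0\min\{\tr(Y-X),\,l'-l\}.
\]
\item[(F3)] $F$ is Lipschitz in $(p,X,l)$, uniformly in $x$.
\item[(F4)] There is a modulus $\omega_F$ such that
\[
F\Big(y,\frac{x-y}\eps,Y,l\Big)-F\Big(x,\frac{x-y}\eps,X,l\Big)\le\omega_F\Big(\frac{|x-y|^2}\eps+|x-y|\Big)
\]
whenever $\eps>0$ and the following holds with $Z=I$:
\begin{equation}\label{matrix}
-\frac1\eps\begin{bmatrix}I&0\\0&I\end{bmatrix}\le\begin{bmatrix}X&0\\0&-Y\end{bmatrix}\le\frac1\eps\begin{bmatrix}Z&-Z\\-Z&Z\end{bmatrix}.
\end{equation}
\item[(H)] $H$ is locally Lipschitz.
\end{itemize}

\medskip
\noindent\textbf{Comments on the list of assumptions.}
Condition (E) holds if
\[
F(x,p,Y,l')-F(x,p,X,l)\le\Lambda_1(x)(l-l')+\Lambda_2(x)\tr(X-Y)
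\]
for $X\le Y$ and $l\le l'$, with $\Lambda_1,\Lambda_2\ge0$ and $\Lambda_1+\Lambda_2\ge\Lambda_0$. Thus at each point either diffusion may degenerate. Periodicity of $j$ is tacit in \cite{bcci14}. We do not need its condition (M2), nor its sublinearity and superlinearity conditions (H-a) and (H-b).

Besides \eqref{main} we consider, for $\delta>0$,
\begin{equation}\label{disc}
\delta v^\delta+\F[v^\delta]+H(Dv^\delta)=f\quad\text{in }\R^d.
\end{equation}
All sub- and supersolutions are continuous, periodic and understood in the viscosity sense. Thus a subsolution is tested by bounded $C^2$ functions that touch it from above globally, and these also enter the nonlocal terms. We use three standard facts, which underlie \cite{bcci14} as well. They do not involve (M5), and from (E) they need only that $F$ is nonincreasing in $(X,l)$.

\begin{itemize}
\item[(V1)] \emph{Local test functions} \cite[Propositions 1 and 2]{bi08}. Let a $C^2$ function $\chi$ touch a subsolution $u$ from above in a neighborhood of a point. At that point $\I_i[u]$, computed with $D\chi$ for $Du$, exists in $[-\infty,\infty)$. The subsolution inequality holds with the derivatives of $\chi$ and with any real numbers $l_i\ge\I_i[u]$ as nonlocal terms.
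\item[(V2)] \emph{Comparison} (\cite[Theorem 3]{bi08}, as applied in \cite[Section 2]{bcci14}). A subsolution of \eqref{disc} lies below every supersolution. The same holds for \eqref{main} on any time interval, if it holds at the initial time.
\item[(V3)] \emph{Stability and Perron's method} \cite{bi08,i05}. Solutions are stable under uniform convergence of the solutions and right-hand sides. Equation \eqref{disc} has a solution, and so does \eqref{main} for every continuous periodic $u_0$.
\end{itemize}

We write $X[\xi]=X\xi\cdot\xi$ and $\osc=\max-\min$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $\F$.

\section{The stationary ergodic problem}\label{sec:erg}

\begin{theorem}\label{thm:erg}
Under the assumptions of Section~\ref{sec:ass}, there is exactly one $\lambda\in\R$ for which
\begin{equation}\label{erg}
\F[v]+H(Dv)=f-\lambda\quad\text{in }\R^d
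\end{equation}
has a continuous periodic solution $v$. This solution is Lipschitz and is unique up to an additive constant.
\end{theorem}

The theorem rests on the following estimate, which we prove afterwards.

\begin{proposition}\label{prop:lip}
For all $\delta>0$ and $t\ge0$, the solutions of \eqref{disc} and \eqref{main} satisfy
\[
\Lip v^\delta\le C(1+\osc f),\qquad \Lip u(\cdot,t)\le C(1+\osc f+\Lip u_0).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Comparison with constants gives $|\delta v^\delta|\le\|f\|_\infty+|H(0)|$. By Proposition~\ref{prop:lip} and periodicity, along a sequence $\delta\to0$ the functions $v^\delta-v^\delta(0)$ converge uniformly to a Lipschitz function $v$, and $\delta v^\delta$ converges uniformly to a constant $\lambda$. By stability, $(\lambda,v)$ solves \eqref{erg}.

If $(\lambda',v')$ is another solution, then $\lambda t+v$ and $\lambda't+v'$ both solve the evolution equation. Their difference is bounded by comparison, so $\lambda'=\lambda$. Theorem~\ref{thm:conv} below, whose proof uses only the pair $(\lambda,v)$ just constructed, applies with $u_0=v'$ and shows that $v'-v$ is constant.
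\end{proof}

To prove the proposition we use (F4) in the following form.

\begin{lemma}\label{lem:F4}
Let $0<|x-y|\le\sqrt d$, $N>0$ and $p=N(x-y)$. If $X[\xi]-Y[\xi']\le2N|\xi-\xi'|^2$ for all $\xi,\xi'$, then $F(y,p,Y,l)\le F(x,p,X,l)+C|p|$ for all $l$.
\end{lemma}

\begin{proof}
By (F0) we may assume $|p|=1$. Since $X,-Y\le2NI$, the usual convolutions
\[
X'[\xi]=\max_h\{X[h]-6N|h-\xi|^2\},\qquad Y'[\xi']=\min_{h'}\{Y[h']+6N|h'-\xi'|^2\}
\]
are quadratic forms. They satisfy $X'\ge X$, $Y'\le Y$ and $X',-Y'\ge-6NI$. From $|h-h'|^2\le3(|h-\xi|^2+|\xi-\xi'|^2+|\xi'-h'|^2)$ we get $X'[\xi]-Y'[\xi']\le6N|\xi-\xi'|^2$. So (F4) applies to $X',Y'$ with $1/\eps=6N$, and by monotonicity
\[
F(y,6p,Y,l)-F(x,6p,X,l)\le\omega_F(7\sqrt d).
\]
By (F3), replacing $6p$ with $p$ costs a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
We treat both equations at once. For \eqref{main} put $\delta=0$ and $A=1+\osc f+\Lip u_0$. For \eqref{disc} put $u=v^\delta$ and $A=1+\osc f$, and ignore the time variable. By symmetry it suffices to bound the Lipschitz constant in $x_1$, and $n,F,j,\mu,\beta$ will refer to $i=1$. Let
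\[
\alpha=\frac{2(\beta-1)}{n+1}\in(0,1),\qquad
\phi(r)=L\int_0^r\exp(-\gamma s^\alpha)\,ds,\qquad L=A\exp(\gamma d^{\alpha/2}),
\]
so that $A\le\phi'\le L$ on $[0,\sqrt d]$. Put $\psi(a)=\phi(|a|)$ and
\[
U(y,t)=\max_{a\in\R^n}\{u(y+a,t)-\psi(a)\}.
\]
By periodicity the maximum is attained with $|a|\le\sqrt d$. Hence $U$ is continuous and periodic, and $U(\cdot,0)=u_0$ in the case of \eqref{main}. We show that \emph{$U$ is a subsolution} for some $\gamma$ depending only on $d$ and $\F$. Comparison then gives $U\le u$, so $u(y+a,t)-u(y,t)\le L|a|$, as required.

Let $\zeta$ touch $U$ from above at $(y,t)$, let $a$ be a maximizer there, and let $x=y+a$. If $a=0$, then $\zeta$ touches $u$ from above and there is nothing to prove. Otherwise set
\[
r=|a|,\quad e=\frac ar,\quad P=I-e\otimes e,\quad p=\phi'(r)e,\quad N=\frac{|p|}r,\quad k=-\frac{\phi''(r)}{\phi'(r)}.
\]
Note that $k=\alpha\gamma r^{\alpha-1}\ge\alpha\gamma/\sqrt d$; we take $\gamma$ so large that $k>1$. By the definition of $U$,
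\begin{equation}\label{key}
u(x+h+b,s)\le\zeta(y+h'+b,s)+\psi(a+h-h')
\end{equation}
for all $h,h'\in\R^n$, $b\in\R^{d_2}$ and $s>0$, with equality when $h,h',b$ vanish and $s=t$. Varying $h'$ alone, we find that at $(y,t)$
\begin{equation}\label{Y}
D_1\zeta=p,\qquad Y:=D_1^2\zeta\ge-D^2\psi(a)=k|p|\,e\otimes e-NP .
\end{equation}

\smallskip
\emph{Step 1: the second-order term.}
By \eqref{Y}, $Y+2NP$ is positive definite. So $\xi'\mapsto Y[\xi']+2N|P(\xi-\xi')|^2$ has a minimizer $T\xi$, which is linear in $\xi$. With $h'=Th$, the right side of \eqref{key} defines a local test function $\chi$ for $u$ at $(x,t)$. Its first derivatives and its Hessian in $x_2$ are those of $\zeta$ at $(y,t)$. Its Hessian $X$ in $x_1$ satisfies
\[
X[\xi]\le Y[T\xi]+2N|P(\xi-T\xi)|^2\le Y[\xi'+se]+2N|\xi-\xi'|^2
\]
for all $\xi,\xi'\in\R^n$ and $s\in\R$. Minimizing over $s$ gives
\begin{equation}\label{XY}
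X[\xi]-Y_0[\xi']\le2N|\xi-\xi'|^2,\qquad\text{where }Y_0=Y-\frac{Ye\otimes Ye}{Y[e]}.
\end{equation}
Moreover, by \eqref{Y},
\begin{equation}\label{gain2}
Y_0\le Y,\qquad \tr(Y-Y_0)=\frac{|Ye|^2}{Y[e]}\ge Y[e]\ge k|p|.
\end{equation}

\smallskip
\emph{Step 2: the nonlocal term.}
Write $j=j(x_1,z)$, $j'=j(y_1,z)$ and $R(h)=\psi(a+h)-\psi(a)-p\cdot h$. Let $J(z)$ be the integrand of $\I_1[u](x,t)$ minus that of $\I_1[\zeta](y,t)$.

Concavity of $\phi$ gives $\psi(a+h)-\psi(a)\le|p|(|a+h|-r)$, and hence $R(h)\le|p||h|^2/(2r)$. So \eqref{key} with $(h,h')=(j,j')$ bounds $J$ by $|p||j-j'|^2/(2r)$ on $B$, and by $|p||j-j'|$ off $B$. By (M4),
\begin{equation}\label{rough}
J(z)\le C|p|\min(1,|z|^2)\quad\text{for all }z.
\end{equation}

We improve this for short jumps nearly parallel to $e$. Let $\rho=\min(r/2,1/k)$. On $[r-\rho,r+\rho]$ the ratio $-\phi''/\phi'$ lies between $k/2$ and $2k$, so $\phi'$ lies between $|p|/8$ and $8|p|$. For $|h|\le\rho$ we have $|a+h|\le r+e\cdot h+|Ph|^2/r$. Concavity at $r+e\cdot h$ and Taylor's formula at $r$ therefore give
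\begin{equation}\label{taylor}
R(h)\le|p|\Big(\frac8r|Ph|^2-\frac k{32}(e\cdot h)^2\Big).
\end{equation}
Let $\Cone=\Cone_{\eta,\sigma}(x_1,e)$ with $\eta=10^{-4}k\rho$ and $\sigma=c_0\rho/C_0$. For $z\in\Cone\cap B$ we have $|j|,|j'|\le\rho$ by (M3), and
\[
(e\cdot j)^2\ge\tfrac12|j|^2,\qquad|Pj|^2\le2\eta|j|^2,\qquad|Pj'|^2\le4\eta|j|^2+Cr^2|z|^2 .
\]
For such $z$, add the inequalities \eqref{key} for $(h,h')=(j,0)$ and $(0,j')$, and use \eqref{taylor}:
\[
J\le R(j)+R(-j')\le|p|\Big(C|z|^2+\Big(\frac{48\eta}r-\frac k{64}\Big)|j|^2\Big)\le|p|\Big(C|z|^2-\frac k{100}|j|^2\Big).
\]
On $\Cone\setminus B$ we have $k|j|^2\le\rho\le\sqrt d$. Together with \eqref{rough}, this shows that
\[
J(z)\le|p|\Big(C\min(1,|z|^2)-\frac k{100}|j|^2\,1_{\Cone}(z)\Big)\quad\text{for all }z.
\]
Integrating, by (M1) and (M5),
\begin{equation}\label{gain1}
\I_1[u](x,t)\le\I_1[\zeta](y,t)-(cG-C)|p|,\qquad G=(k\rho)^{\frac{n+1}2}\rho^{1-\beta}.
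\end{equation}
If $\rho=1/k$, then $G=k^{\beta-1}$. If $\rho=r/2$, then $G=2^{\beta-1}(\alpha\gamma/2)^{(n+1)/2}$ by the choice of $\alpha$. Thus both $k$ and $G$ tend to infinity with $\gamma$, uniformly in $r\in(0,\sqrt d]$.

\smallskip
\emph{Step 3: conclusion.}
Let $K=(C+1)/\Lambda_0$, with $C$ from Lemma~\ref{lem:F4}. Put $l'=\I_1[\zeta](y,t)$ and $l=l'-K|p|$. By \eqref{gain2} and \eqref{gain1} we can fix $\gamma$, depending only on $d$ and $\F$, so that $\tr(Y-Y_0)\ge K|p|$ and $l\ge\I_1[u](x,t)$. Then (E), \eqref{XY} and Lemma~\ref{lem:F4} give
\begin{equation}\label{final}
F(y_1,p,Y,l')\le F(y_1,p,Y_0,l)-\Lambda_0K|p|\le F(x_1,p,X,l)-|p|.
\end{equation}
Since $x_2=y_2$, \eqref{key} with $h=h'=0$ shows that $\I_2[u](x,t)\le\I_2[\zeta](y,t)$. Apply (V1) to $u$ and $\chi$ with $l_1=l$ and $l_2=\I_2[\zeta](y,t)$. The time derivative and the terms $F_2$ and $H$ are then exactly those of $\zeta$ at $(y,t)$. Using \eqref{final}, $U(y,t)\le u(x,t)$ and $|p|\ge\osc f$, we obtain at $(y,t)$
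\[
\partial_t\zeta+\delta U+\F[\zeta]+H(D\zeta)\le f(x)-|p|\le f(y).\qedhere
\]
\end{proof}

\section{Large Time Behavior}\label{sec:ltb}

Let $(\lambda,v)$ be the Lipschitz solution of \eqref{erg} constructed above.

\begin{theorem}\label{thm:conv}
Under the assumptions of Section~\ref{sec:ass}, let $u$ solve \eqref{main} with $u_0$ continuous and periodic. Then $u(\cdot,t)-\lambda t-v$ converges uniformly to a constant as $t\to\infty$.
\end{theorem}

\begin{proposition}\label{prop:drop}
Let $u$ be a subsolution and $w$ a solution of the equation in \eqref{main}, both $L$-Lipschitz in $x$ and in $t$. Put $m(t)=\max(u-w)(\cdot,t)$. For each $\theta>0$ there are $\tau,\kappa>0$, depending only on $\theta,L,d,\F,H$, such that
\[
\osc(u-w)(\cdot,t_0)\ge\theta\quad\Longrightarrow\quad m(t_0+\tau)\le m(t_0)-\kappa .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $w=\lambda t+v$. By comparison, the maximum $m(t)$ of $(u-w)(\cdot,t)$ is nonincreasing and its minimum is nondecreasing. Both therefore converge, and it suffices to show that $\osc(u-w)(\cdot,t)\to0$.

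By comparison again, changing $u_0$ by at most $\eps$ changes $u$ by at most $\eps$ at all times. So we may assume that $u_0$ is smooth. Then $u_0-Mt$ and $u_0+Mt$ are a sub- and a supersolution for large $M$, and comparing $u$ with its time translates shows that it is $M$-Lipschitz in $t$. It is uniformly Lipschitz in $x$ by Proposition~\ref{prop:lip}. Given $\theta>0$, take $\tau,\kappa$ from Proposition~\ref{prop:drop}. For large $t$ we have $m(t)-m(t+\tau)<\kappa$, and hence $\osc(u-w)(\cdot,t)<\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
We may assume $t_0=0$ and $m(0)=0$. Choose $x_0$ with $(u-w)(x_0,0)\le-\theta$, and let $\tau=\theta/(8L)$. We work with $0\le t\le\tau$. Then
\begin{equation}\label{gap}
u-w\le-\theta/2\quad\text{for }|x-x_0|\le\tau.
\end{equation}
For $\gamma>\max(1,2/\theta)$ define
\[
g(x,t)=\frac t\tau-1-\frac{|x-x_0|^2}d,\qquad \Psi=\frac{\exp(\gamma g)-\exp(-\gamma)}\gamma,
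\]
\[
V(x,t)=\max\Big\{w(x,t),\ u(x,t)+\max_{\nu\in\Z^d}\Psi(x-\nu,t)\Big\}.
\]
The inner maximum is attained with $|x-\nu-x_0|\le\sqrt d/2$. The function $V$ is continuous and periodic, and $V=w$ at $t=0$ because $\Psi(\cdot,0)\le0$. We show that \emph{$V$ is a subsolution} for large $\gamma$. Comparison then gives $V\le w$, which at $t=\tau$ yields the assertion with $\kappa=(\exp(-\gamma/4)-\exp(-\gamma))/\gamma$.

Let $\zeta$ touch $V$ from above at $(x,t)$. If $V=w$ there, then $\zeta$ touches $w$ from above and we are done. Otherwise, after a lattice translation, $V=u+\Psi>w$ at $(x,t)$ and $|x-x_0|\le\sqrt d/2$. Since $\Psi<\theta/2$, \eqref{gap} forces $|x-x_0|>\tau$. The function $\chi=\zeta-\Psi$ touches $u$ from above at $(x,t)$, so $|D\chi|\le L$ there.

Put $E=\exp(\gamma g(x,t))\le1$ and $q=Dg(x,t)$, so that $2\tau/d\le|q|\le1$. At $(x,t)$,
\begin{equation}\label{derivs}
\partial_t\Psi=\frac E\tau,\qquad D\Psi=Eq,\qquad D_i^2\Psi=E\Big(\gamma\,q_i\otimes q_i-\frac2dI\Big).
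\end{equation}
To estimate $\I_i[\Psi]$, write $j=j_i(x_i,z)$ and $\beta=\min(\beta_1,\beta_2)$. By (M5) with $\eta=1/2$, and since $\mu_i$ is finite off $B$,
\begin{equation}\label{weak}
\int_{B\cap\{|j|\le\sigma\}}(q_i\cdot j)^2\,d\mu_i\ge c\,|q_i|^2\sigma^{2-\beta}\quad\text{for small }\sigma .
\end{equation}
Let $s=\gamma(q_i\cdot j-|j|^2/d)$. Off $B$, the integrand of $\I_i[\Psi]/E$ is $(\exp s-1)/\gamma\ge-1$. On $B$ it equals
\[
\frac{\exp s-1-s}\gamma-\frac{|j|^2}d .
\]
The first term is nonnegative. If $|j|\le1/(2\gamma)$, then $|s|\le1$ and this term is at least $s^2/(3\gamma)\ge\frac\gamma6(q_i\cdot j)^2-|j|^2$. Hence, for large $\gamma$, (M1), (M3) and \eqref{weak} give
\begin{equation}\label{IPsi}
\I_i[\Psi]\ge E\big(c\,\gamma^{\beta-1}|q_i|^2-C\big).
\end{equation}

Now insert $\zeta=\chi+\Psi$ into the equation. We apply (E) to the terms $E\gamma\,q_i\otimes q_i$ and $Ec\gamma^{\beta-1}|q_i|^2$ in \eqref{derivs} and \eqref{IPsi}, and (F3) to the other increments in $F_i$. Let $C_H$ be the Lipschitz constant of $H$ on $\{|p|\le L+1\}$. The subsolution inequality for $\chi$ yields
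\[
\partial_t\zeta+\F[\zeta]+H(D\zeta)\le f(x)+E\Big(\frac1\tau+C+C_H-c\,\gamma^{\beta-1}|q|^2\Big).
\]
Since $\beta>1$ and $|q|\ge2\tau/d$, the last term is negative for large $\gamma$.
\end{proof}

\section{Remarks and Extensions}\label{sec:rem}

\subsection{The printed form of (F2)}

In \cite{bcci14}, $F$ is nonincreasing in $(X,l)$, and the place of (E) is taken by the following condition. There are bounded functions $\Lambda_1,\Lambda_2\ge0$ with $\Lambda_1+\Lambda_2\ge\Lambda_0>0$, and constants $k_0\in[0,\beta]$, $\tau_0\in(0,1]$, $C_1$, $C_2$, such that
\begin{align*}
F(y,p,Y,l')&-F(x,p,X,l)\\
&\le\Lambda_1(x)\Big(l-l'+\frac{|x-y|^2}\eps+|x-y|^{\tau_0}|p|^{k_0+\tau_0}+C_1|p|^{k_0}\Big)\\
&\quad+\Lambda_2(x)\Big(\tr(X-Y)+\frac{|x-y|^2}\eps+|x-y|^{\tau_0}|p|^{2+\tau_0}+C_2|p|^2\Big)
\end{align*}
whenever $l\le l'$ and \eqref{matrix} holds with $Z=I-\omega\,e\otimes e$, where $|e|=1$ and $1<\omega<2$.

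Proposition~\ref{prop:lip} remains true under this condition, and with it the existence of a Lipschitz solution of \eqref{erg} and the uniqueness of $\lambda$. Indeed, strict ellipticity was used only in the first inequality of \eqref{final}, where $Y_0\le Y$ and $Y_0e=0$. For $b>0$,
\begin{align*}
(Y_0-bI)[\xi]-(Y+bI)[\xi']&\le Y_0(\xi+\xi')\cdot P(\xi-\xi')-\tfrac b2|\xi+\xi'|^2-\tfrac b2|\xi-\xi'|^2\\
&\le\tfrac1{2b}\|Y_0\|^2|P(\xi-\xi')|^2-\tfrac b2\big(e\cdot(\xi-\xi')\big)^2 .
\end{align*}
So the pair $(Y_0-bI,Y+bI)$ satisfies \eqref{matrix} for small $\eps$ and $\omega=1+b\eps/2$. Apply (F2) with both points equal to $y_1$ and with zero gradient, let $b\to0$, and restore $p$ by (F3). This gives the first inequality of \eqref{final} up to an error $C(1+|p|)$, which is absorbed by adding constants to $K$ and $A$.

\subsection{The printed form of (M5)}

Suppose that (M5) is known only for one aperture $\eta=\eta(e)$ in each direction $e$. On the corresponding cone, $|e'\cdot j|\ge\frac12(1-\eta)|j|$ whenever $|e'-e|\le\frac12(1-\eta)$. By compactness of the sphere, \eqref{weak} still holds, and hence so does Proposition~\ref{prop:drop}.

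Our proof of Proposition~\ref{prop:lip} does not cover this case. Assume, however, the hypotheses of \cite{bcci14} together with (E), and accept as that paper does \cite[Corollary 7]{bcci12} and its parabolic version. These bound the Lipschitz constant of a solution of \eqref{disc} in terms of $\F$ and the sup norms of the solution and of $f$, independently of $\delta$ and $H$. They also make bounded solutions of \eqref{main} with Lipschitz data uniformly Lipschitz in $x$. Both theorems then follow as before, once $c_\delta=\osc v^\delta$ is known to be bounded.

Proposition~\ref{prop:drop} supplies this bound. Condition (H-a) of \cite{bcci14} says that $H(sp)/s$ converges (locally uniformly) as $s\to\infty$, and (H-b) implies that $H(sp)/s$ is nondecreasing in $s\ge1$ for large $|p|$. In either case $H(p)\ge-b(1+|p|)$ for some $b$. When $c_\delta\ge1$, the functions $W=(v^\delta-v^\delta(0))/c_\delta$ are equi-Lipschitz, by (F0) and the quoted estimate. With $b'=b+2\|f\|_\infty+|H(0)|$, the function $W-b't/c_\delta$ is a subsolution of
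\[
\partial_tu+\F[u]-b|Du|=0,
\]
of which $0$ is a solution. Proposition~\ref{prop:drop} with $\theta=1$ gives $c_\delta\le b'\tau/\kappa$.

\section{Examples}\label{sec:ex}

\begin{example}[\bf The model equation]
Take $j_i(x_i,z)=z$ and let $d\mu_i$ be a positive multiple of $|z|^{-d_i-\beta}dz$. These satisfy all the conditions on measures and jumps, both here and in \cite{bcci14}. Equation \eqref{model} corresponds to $F_1=-\tr X+b_1(x_1)|p|$ and $F_2=-l+b_2(x_2)|p|$, for which (E) holds with $\Lambda_0=1$. Theorems~\ref{thm:erg} and~\ref{thm:conv} apply, even with $|Du|^m$ replaced by any locally Lipschitz function of $Du$.
\end{example}

\begin{example}[\bf The printed (F2) is not enough]\label{ex:counter}
Keep these measures and jumps, with $d_1=2$ and $d_2=1$. Write $x_1=(s,\sigma)$ and take $F_2=-l$. All functions below are smooth, periodic and independent of $x_2$.

Let $\vartheta(s)\in[0,1]$ equal $1$ near $s=0$ and vanish for $1/8\le|s|\le1/2$. Let $g(s)\not\equiv0$ be supported in $\{\vartheta=1\}$. By Fourier series there is $w$ with $\I_1[w]=g(s)\sin2\pi\sigma$. For small $\eps>0$, the function $W=\sin2\pi s+\eps w$ has no critical point on the support of $\vartheta$. Hence $|\I_1[W]|\le M|DW|$ there, for some $M$. Define
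\[
F_1(x_1,p,X,l)=-l+\vartheta(s)\max\big\{-M|p|,\ \min\{l,M|p|\}\big\}.
\]
This function is nonincreasing in $l$ and satisfies (F0), (F1), (F3) and (F4). It satisfies the printed (F2) with $\Lambda_1=1$, $\Lambda_2=0$, $k_0=1$ and $C_1=2M$. Since $(1-\vartheta)g=0$,
\[
f:=\F[W]=-(1-\vartheta)\I_1[W]=-(1-\vartheta)\I_1[\sin2\pi s]
\]
depends only on $s$.

For $H=0$, both $W(s,\sigma)$ and $W(s,\sigma-\frac12)$ solve \eqref{erg} with $\lambda=0$. Their difference is not constant, since $\I_1$ maps it to $2\eps g(s)\sin2\pi\sigma$. For $H(Du)=\partial_\sigma u$, the function $u=W(s,\sigma-t)$ solves \eqref{main}. It is periodic and not constant in time, so $u-\lambda t$ converges for no $\lambda$. Both Hamiltonians satisfy (H-a). Thus uniqueness of $v$ and convergence require more than the printed (F2).
\end{example}

\begin{thebibliography}{99}

\bibitem{bcci12} G.~Barles, E.~Chasseigne, A.~Ciomaga and C.~Imbert, \emph{Lipschitz regularity of solutions for mixed integro-differential equations}, J. Differential Equations 252 (2012), 6012--6060.

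\bibitem{bcci14} G.~Barles, E.~Chasseigne, A.~Ciomaga and C.~Imbert, \emph{Large time behavior of periodic viscosity solutions for uniformly elliptic integro-differential equations}, arXiv:1210.5691. Published, with ``parabolic'' in the title, in Calc. Var. Partial Differential Equations 50 (2014), 283--304.

\bibitem{bci11} G.~Barles, E.~Chasseigne and C.~Imbert, \emph{H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations}, J. Eur. Math. Soc. 13 (2011), 1--26.

\bibitem{bi08} G.~Barles and C.~Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{bklt} G.~Barles, S.~Koike, O.~Ley and E.~Topp, \emph{Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians}, arXiv:1404.4695.

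\bibitem{blt} G.~Barles, O.~Ley and E.~Topp, \emph{Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior}, arXiv:1602.07806.

\bibitem{bs01} G.~Barles and P.~E.~Souganidis, \emph{Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations}, SIAM J. Math. Anal. 32 (2001), 1311--1323.

\bibitem{cln} E.~Chasseigne, O.~Ley and T.~T.~Nguyen, \emph{A priori Lipschitz estimates for solutions of local and nonlocal Hamilton--Jacobi equations with Ornstein--Uhlenbeck operator}, arXiv:1705.00921.

\bibitem{c12} A.~Ciomaga, \emph{On the strong maximum principle for second order nonlinear parabolic integro-differential equations}, Adv. Differential Equations 17 (2012), 635--671.

\bibitem{cllt} A.~Ciomaga, T.~M.~L\^e, O.~Ley and E.~Topp, \emph{Improved regularity for nonlocal Hamilton--Jacobi equations with superlinear Hamiltonians}, arXiv:2609.16918.

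\bibitem{i05} C.~Imbert, \emph{A non-local regularization of first order Hamilton--Jacobi equations}, J. Differential Equations 211 (2005), 218--246.

\bibitem{il} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{jls} R.~Jensen, P.-L.~Lions and P.~E.~Souganidis, \emph{A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations}, Proc. Amer. Math. Soc. 102 (1988), 975--978.

\bibitem{ln} O.~Ley and V.~D.~Nguyen, \emph{Lipschitz regularity results for nonlinear strictly elliptic equations and applications}, arXiv:1607.03623.

\bibitem{lpv} P.-L.~Lions, G.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript.

\bibitem{nir} L.~Nirenberg, \emph{A strong maximum principle for parabolic equations}, Comm. Pure Appl. Math. 6 (1953), 167--177.

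\bibitem{pp} A.~Porretta and E.~Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. 100 (2013), 633--686.

\end{thebibliography}

\end{document}
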